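# LeadCache Revisited: A Short Proof of Near-Optimal Regret in Caching Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider $n$ users served by $m$ caches, each of which stores $C$ files and reaches at most $d$ users. The main theorem of Paria and Sinha states that their LeadCache policy has regret $\tilde O(n^{3/4}d^{1/4}\sqrt{mCT})$ against adversarial requests. We prove this bound in three elementary steps, with their learning rate and an explicit constant, after making one correction to the policy: negative perturbed counts must not be rounded up to zero. The correction is necessary. For the policy as printed, we show that the bound is false for every learning rate $\beta\sqrt t$. We also replace their graph-coloring lower bound by a direct argument, which gives the stronger and tight bound $\Omega(\sqrt{ndmCT})$. Consequently, LeadCache is regret-optimal up to a factor of $\tilde O(n^{1/4})$, improving the announced $\tilde O(n^{3/8})$. This last conclusion also holds for the uncorrected policy once its learning rate is retuned.

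## 1 Introduction

In the Bipartite Caching problem, a set $\mathcal I$ of $n$ users is linked to a set $\mathcal J$ of $m$ caches. Each cache holds up to $C$ files out of a catalog of $N\ge C$. In every slot, a policy fills the caches, the users then make their requests, and a request counts as a hit if some cache of that user holds the file. The policy competes with the best fixed placement of files.

Paria and Sinha [1] introduced LeadCache, a Follow-the-Perturbed-Leader (FTPL) policy for this problem. They analyzed it through the Hessian of a smoothed potential function. This paper gives a shorter analysis that differentiates nothing, and it identifies the version of the policy for which their bound is true.

### 1.1 Problem Formulation

Write $\partial^+(i)$ for the caches of user $i$ and $\partial^-(j)$ for the users of cache $j$, so that $|\partial^-(j)|\le d$. The requests of slot $t$ form a vector $x_t\in\{0,1\}^{n\times N}$, where $x^i_{tf}=1$ means that user $i$ asks for file $f$. Each user makes at most one request per slot. Let $X_t=x_1+\dots+x_t$ and $X_0=0$.

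The set $\mathcal Y$ of configurations consists of all $y\in\{0,1\}^{m\times N}$ with $\sum_f y^j_f\le C$ for every cache $j$. The *coverage vector* of $y$ is
$$a(y)^i_f=\min\Big\{1,\sum_{j\in\partial^+(i)}y^j_f\Big\},$$
and $y$ scores $\langle x_t,a(y)\rangle$ hits in slot $t$. An online policy chooses $y_t$ using $x_1,\dots,x_{t-1}$ and its own randomness. The adversary is oblivious, so the expected regret is
$$R_T=\max_{x_1,\dots,x_T}\Big(\max_{y\in\mathcal Y}\langle X_T,a(y)\rangle-\mathbb E\sum_{t=1}^T\langle x_t,a(y_t)\rangle\Big).$$
Throughout, $L=\ln(N/C)+1$, $u^+=\max(u,0)$, and $G$ denotes a standard normal variable.

## 2 Background and Related Work

FTPL originates with Hannan [2]. Kalai and Vempala [3] analyzed it by comparison with a fictitious leader who sees one step ahead, using the overlap between two shifted noise distributions. Hutter and Poland [4] treated varying learning rates, and Gaussian versions of the method appear in [5, 6]. The view of stability as indistinguishability is explicit in [7]. Our upper bound follows this line of work, and we claim none of its individual steps as a new technique.

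A second line of work smooths the leader's value and estimates the Hessian of the resulting potential [8, 9]. It includes the recent analyses [10, 11] and the proof in [1], which is the only earlier argument we know for the LeadCache bound.

The bipartite model is due to Shanmugam et al. [12]. Paschos et al. [13] studied its regret with coded files, and Mhaisen et al. [14] obtained $(1-1/e)$-regret guarantees with whole files. Bhattacharjee et al. [15] proved a lower bound with leading term $d\sqrt{mCT/2\pi}$. Paria and Sinha added one with leading term $\sqrt{nmCT/2\pi}$. Our lower bound borrows the pairing of files from [15] and the use of a shared random ordering from min-wise hashing [16].

**Why the original argument fails:** The policy of [1] may discard any covered (user, file) pair whose perturbed count is negative. The Gaussian complexity of its action set is therefore
$$\mathbb E\max_{y\in\mathcal Y}\sum_{i,f}(\gamma^i_f)^+a(y)^i_f,$$
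where $\gamma$ is a standard Gaussian vector. Section 10.2 of [1] bounds this quantity by $mC\sqrt{2dL}$, using a maximal inequality for centered Gaussians. These sums are not centered. When $m=C=1$ and $d=n$, the sum for any nonempty configuration has mean $n/\sqrt{2\pi}$, which exceeds the asserted bound once $n>4\pi L$.

## 3 Main Results

**1. A short proof of the regret bound:** Theorem 1 gives the bound of [1, Theorem 1] for the corrected policy, for all networks and all horizons. Its polylogarithmic factor is $2(2L)^{1/4}$. The proof, in Section 7.1, does not depend on our other results. It needs no smoothness of a potential, interchange of gradient and expectation, Taylor expansion, or Hessian formula.

**2. Necessity of the correction:** Theorem 1 of [1] cannot be proved exactly as printed. Proposition 1 gives a counterexample with a single cache.

**3. A tight lower bound without coloring:** Theorem 2 implies the lower bound of [1, Theorem 5], including its constants. One request distribution replaces the graph coloring, the rearrangement inequality, and the separate result imported from [15]. It also determines the minimax regret on regular networks up to a constant factor.

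## 4 The LeadCache Policy

**Virtual actions:** Consider the two sets
$$\mathcal Z_0=\{a(y):y\in\mathcal Y\},\qquad \mathcal Z=\{z\in\{0,1\}^{n\times N}: z\le a(y)\text{ for some }y\in\mathcal Y\}.$$
For each $z\in\mathcal Z$, fix a configuration $\psi(z)$ with $z\le a(\psi(z))$. For $z\in\mathcal Z_0$, we may take equality. The policy below uses an action set $\mathcal A$, equal to $\mathcal Z_0$ or $\mathcal Z$, and a parameter $\lambda>0$.

> **Algorithm 1 (LeadCache).** Draw $\gamma\in\mathbb R^{n\times N}$ once, with independent standard normal entries. In slot $t=1,2,\dots$:
>
> 1. Put $\eta_t=n^{3/4}(2d\lambda)^{-1/4}\sqrt{t/(mC)}$.
> 2. Choose $z_t\in\mathcal A$ maximizing $\langle X_{t-1}+\eta_t\gamma,z\rangle$, with a fixed rule for ties.
> 3. Load the configuration $y_t=\psi(z_t)$.

The policy of [1] has $\mathcal A=\mathcal Z$ and $\lambda=L$. (Its pseudocode updates the counts before acting. We use the causal order, as the problem statement and the proof in [1] do.)

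The *corrected policy* has $\mathcal A=\mathcal Z_0$ and the same $\lambda=L$. With $\theta=X_{t-1}+\eta_t\gamma$, it maximizes $\sum_{i,f}\theta^i_f\,a(y)^i_f$ over $y$, whereas [1, Eq. (8)] maximizes $\sum_{i,f}(\theta^i_f)^+a(y)^i_f$. Deleting the positive part is the only change.

**Theorem 1.** *Let $\mathcal A=\mathcal Z_0$ and $\lambda=L$, or let $\mathcal A=\mathcal Z$ and $\lambda=L+d$. Then, for every network and every $T\ge1$, Algorithm 1 satisfies*
$$R_T\le 2(2\lambda)^{1/4}\,n^{3/4}d^{1/4}\sqrt{mCT}.$$

The first case is the bound announced in [1]. The second shows what the uncorrected action set achieves after retuning.

**Proof outline:** A leader who sees the current requests loses at most $\eta_T$ times the largest noise score of an action. Seeing those requests shifts a Gaussian distribution by at most $\sqrt n$, so it is worth at most $n^{3/2}/\eta_t$ hits in slot $t$. Counting the actions bounds the largest noise score. Section 7.1 contains the proof.

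### 4.1 Necessity of the correction

**Proposition 1.** *Take one cache of capacity $C=1$, any $N\ge2$, and $d=n=3k$ users with $k\ge400$. Run Algorithm 1 with $\mathcal A=\mathcal Z$ and $\eta_t=\beta\sqrt t$, for any $\beta>0$. Then*
$$\limsup_{T\to\infty}\frac{R_T}{\sqrt T}\ \ge\ \max\Big\{\frac{n\beta}{30},\ \frac{n^{3/2}}{4\beta}\Big\}\ \ge\ \frac{n^{5/4}}{11}.$$

For fixed $N$, Theorem 1 of [1] asserts $R_T=O(n\sqrt T)$ on this network. Its choice $\beta=\sqrt n/(2L)^{1/4}$ actually incurs regret of order at least $n^{3/2}\sqrt T$. No other $\beta$ restores the claim, and the second case of Theorem 1 has the best possible order here. The proof is in Section 7.2.

## 5 A Minimax Lower Bound

As in the lower-bound proof of [1], we now take the network to be regular. Every cache has exactly $d$ users and every user has exactly $\Delta$ caches, so $md=n\Delta$.

**Theorem 2.** *Let $N\ge2mC$ and $V=\max\{n(d+1)/2,\ d^2\}$. On every regular network, every online policy satisfies*
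$$\text{(i)}\quad R_T\ge\tfrac14\sqrt{VmCT}\quad\text{for }T\ge2\Delta C,\qquad\qquad\text{(ii)}\quad R_T\ge\sqrt{\frac{VmCT}{2\pi}}-O(1/\sqrt T).$$

The implied constant in (ii) depends on the network and on $C$, but not on $T$. Since $V\ge\max\{n,d^2\}$, part (ii) contains Theorem 5 of [1].

**Proof outline:** Give each cache $C$ private pairs of files. In every slot, order the caches at random, and let each user request a private file of its first cache. All these files are equally popular, so no online policy hits more than half of the requests in expectation. In hindsight, each cache keeps the winner of each of its pairs. Section 7.3 contains the proof.

**Approximation guarantee for LeadCache:** Under the hypotheses of Theorem 2(i), the two theorems differ by a factor of at most $14(\lambda n/d)^{1/4}$. This is $\tilde O((n/d)^{1/4})$ for the corrected policy and $\tilde O(n^{1/4})$ for the retuned policy on $\mathcal Z$.

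Theorem 2 is itself tight. Projected gradient ascent on a compact convex set, started at $w_1$ with step size $\rho$, has regret at most $\|w-w_1\|^2/(2\rho)+\frac\rho2\sum_t\|x_t\|^2$ against any point $w$ of the set [17]. Run it on $\operatorname{conv}\mathcal Z$ from $w_1=0$, and load $\psi(z)$ for a random $z\in\mathcal Z$ whose mean is the current iterate. By (1) below, $\rho=\sqrt{dmC/(nT)}$ gives $R_T\le\sqrt{ndmCT}$. The minimax regret is thus $\Theta(\sqrt{ndmCT})$.

## 6 Conclusion and Future Work

The LeadCache bound has a short elementary proof once the perturbation is kept centered, and it fails without that correction. Our results concern exact maximization in step 2, which is NP-hard in general [12]. We have not revisited the rounding schemes or the fetch bound of [1]. Those rounding schemes use nonnegative weights, so they do not directly apply to the corrected policy. It would be interesting to reach the minimax rate with a single call to an offline solver per slot.

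## References

1. D. Paria and A. Sinha. LeadCache: Regret-optimal caching in networks. *NeurIPS*, 2021. arXiv:2009.08228.
2. J. Hannan. Approximation to Bayes risk in repeated play. *Contributions to the Theory of Games* III, 1957.
3. A. Kalai and S. Vempala. Efficient algorithms for online decision problems. *J. Comput. Syst. Sci.* 71, 2005.
4. M. Hutter and J. Poland. Adaptive online prediction by following the perturbed leader. *JMLR* 6, 2005.
5. A. Gopalan. Thompson sampling for online learning with linear experts. arXiv:1311.0468.
6. E. Hazan. *Introduction to Online Convex Optimization*. arXiv:1909.05207.
7. S. Neel, A. Roth, and Z. S. Wu. How to use heuristics for differential privacy. arXiv:1811.07765.
8. J. Abernethy, C. Lee, A. Sinha, and A. Tewari. Online linear optimization via smoothing. *COLT*, 2014.
9. A. Cohen and T. Hazan. Following the perturbed leader for online structured learning. *ICML*, 2015.
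10. J. Negrea, A. Terenin, and G. Farina. Anisotropic Gaussian follow-the-perturbed-leader for structured online learning. arXiv:2612.49037.
11. C.-Y. Wei. Follow the perturbed leader for linear bandits: $\sqrt T$ regret over general action sets. arXiv:2610.17818.
12. K. Shanmugam, N. Golrezaei, A. Dimakis, A. Molisch, and G. Caire. FemtoCaching: Wireless content delivery through distributed caching helpers. *IEEE Trans. Inf. Theory* 59, 2013.
13. G. Paschos, A. Destounis, L. Vigneri, and G. Iosifidis. Learning to cache with no regrets. *INFOCOM*, 2019.
14. N. Mhaisen, A. Sinha, G. Paschos, and G. Iosifidis. Optimistic no-regret algorithms for discrete caching. *Proc. ACM Meas. Anal. Comput. Syst.* 6(3), 2022.
15. R. Bhattacharjee, S. Banerjee, and A. Sinha. Fundamental limits on the regret of online network-caching. *Proc. ACM Meas. Anal. Comput. Syst.* 4(2), 2020.
16. A. Broder. On the resemblance and containment of documents. *Compression and Complexity of Sequences*, 1997.
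17. M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. *ICML*, 2003.
18. P. Massart. *Concentration Inequalities and Model Selection*. Springer, 2007.

## 7 Supplementary Material

### 7.1 Proof of Theorem 1

A slot has at most $n$ requests, and each of at most $mC$ stored copies reaches at most $d$ users. Hence, for $z\in\mathcal Z$,
$$0\le\langle x_t,z\rangle\le n,\qquad\|x_t\|^2\le n,\qquad\|z\|^2\le dmC.\tag{1}$$
Let $F(\theta)=\max_{z\in\mathcal A}\langle\theta,z\rangle$, and let $z(\theta)$ be the maximizer selected by the tie rule. The policy uses $z_t=z(X_{t-1}+\eta_t\gamma)$ and scores at least $\langle x_t,z_t\rangle$. We compare it with $\hat z_t=z(X_t+\eta_t\gamma)$.

**(A) Looking one slot ahead.** Put $\eta_0=0$. Since $\eta_t\ge\eta_{t-1}$,
$$F(X_t+\eta_t\gamma)=\langle X_t+\eta_t\gamma,\hat z_t\rangle\le F(X_{t-1}+\eta_{t-1}\gamma)+\langle x_t,\hat z_t\rangle+(\eta_t-\eta_{t-1})F(\gamma).$$
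Sum over $t$ and take expectations. For every $y\in\mathcal Y$ we have $a(y)\in\mathcal A$, so
$$\langle X_T,a(y)\rangle=\mathbb E\langle X_T+\eta_T\gamma,a(y)\rangle\le\mathbb EF(X_T+\eta_T\gamma)\le\sum_{t=1}^T\mathbb E\langle x_t,\hat z_t\rangle+\eta_T\,\mathbb EF(\gamma).\tag{2}$$

**(B) The value of looking ahead.** Let $p$ and $\hat p$ be the densities of $X_{t-1}+\eta_t\gamma$ and $X_t+\eta_t\gamma$. If $x_t\ne0$, then $\hat p>p$ exactly on the half-space of points nearer to $X_t$ than to $X_{t-1}$. With $r=\|x_t\|/(2\eta_t)$, this half-space has mass $\mathbb P(G>-r)$ under $\hat p$ and $\mathbb P(G>r)$ under $p$. By (1),
$$\mathbb E\langle x_t,\hat z_t-z_t\rangle=\int\langle x_t,z(\theta)\rangle\,(\hat p-p)(\theta)\,d\theta\le n\,\mathbb P(|G|\le r)\le 2nr\le\frac{n^{3/2}}{\eta_t}.\tag{3}$$
More precisely, the normal density is at most $1/\sqrt{2\pi}<1/2$, so the left side is at most $n^{3/2}/(2\eta_t)$. If $x_t=0$, the left side vanishes.

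**(C) The size of the noise.** We have $|\mathcal Z_0|\le|\mathcal Y|=\big(\sum_{k\le C}\binom Nk\big)^m\le(eN/C)^{mC}=e^{LmC}$. By (1), also $|\mathcal Z|\le2^{dmC}|\mathcal Z_0|$. Thus $|\mathcal A|\le e^{\lambda mC}$ in both cases. The usual exponential-moment argument [18] gives, for $s>0$,
$$e^{s\,\mathbb EF(\gamma)}\le\sum_{z\in\mathcal A}\mathbb Ee^{s\langle\gamma,z\rangle}\le e^{\lambda mC+s^2dmC/2}.$$
Taking $s=\sqrt{2\lambda/d}$ yields $\mathbb EF(\gamma)\le mC\sqrt{2d\lambda}$.

Combining (A)–(C) with $\sum_{t\le T}t^{-1/2}\le2\sqrt T$, we obtain
$$R_T\le\eta_T\,mC\sqrt{2d\lambda}+\frac{n^{3/2}}{2}\sum_{t=1}^T\frac1{\eta_t}\le2(2d\lambda)^{1/4}n^{3/4}\sqrt{mCT}.\qquad\blacksquare$$

**Remark.** For the printed choice $\mathcal A=\mathcal Z$ and $\lambda=L$, only (C) changes, to $\mathbb EF(\gamma)\le mC\sqrt{2d(L+d)}$. The factor $2$ in the final bound becomes $1+\sqrt{1+d/L}$. So Theorem 1 of [1] holds without any correction when $d$ is polylogarithmic in $N/C$.

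### 7.2 Proof of Proposition 1

Give file $f$ the score $S_f=\sum_i(X^i_{t-1,f}+\eta_t\gamma^i_f)^+$ in slot $t$. Every vector in $\mathcal Z$ is supported on at most one file. Hence a file is not cached if another file has a strictly larger score. Let $M$ be the maximum of $|\gamma^i_f|$ over all users $i$ and $f\in\{1,2\}$.

**(A) Large noise creates a bias.** Split the users into groups $U_1,U_2,U_3$ of size $k$, and let $U=U_1\cup U_2$. For a large even $\tau$, put $s=\lfloor\eta_\tau/10\rfloor$ and $T=\tau+s$. The requests are as follows, and there are no others.

- In slots $t\le\tau$, group $U_3$ requests file 2. File 1 is requested by $U_1$ when $t$ is odd and by $U_2$ when $t$ is even.
- In the last $s$ slots, all of $U$ requests file 1.

In each of the first $\tau$ slots, caching file 1 scores $k$ hits, and no configuration scores more. The regret is therefore at least $2k$ times the expected number of later slots in which file 1 is not cached.

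In those later slots, the counts for file 1 lie in $[\tau/2,\tau/2+s]$ on $U$ and vanish on $U_3$. The counts for file 2 equal $\tau$ on $U_3$ and vanish on $U$. The event $\eta_TM\le\tau/2$ has probability tending to one, and on this event only zero counts can be truncated. Consequently,
$$S_2-S_1\ge\eta_tB-2ks\ge\eta_t(B-k/5),$$
where
$$B=\sum_{i\in U}\big((\gamma^i_2)^+-\gamma^i_1\big)+\sum_{i\in U_3}\big(\gamma^i_2-(\gamma^i_1)^+\big).$$
Here $\mathbb EB=k/\sqrt{2\pi}>0.39k$ and $\operatorname{Var}B\le6k$. Chebyshev's inequality gives $\mathbb P(B\le k/5)\le6k/(0.19k)^2<0.42$. For large $\tau$, file 1 is thus absent in each later slot with probability at least $1/2$. It follows that
$$R_T\ge ks=(1-o(1))\,\frac{n\beta\sqrt T}{30}.$$

**(B) Small noise creates instability.** Let all users request file 1 in odd slots and file 2 in even slots, with $T$ even. Caching file 1 scores $nT/2$ hits.

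In slot $t$, all counts for these two files are at least $t/2-1$. The probabilities $\epsilon_t=\mathbb P(\eta_tM\ge t/2-1)$ decay exponentially in $t$. Outside that event nothing is truncated, so
$$S_1-S_2=n\,\mathbf 1\{t\text{ even}\}+\eta_t\sqrt{2n}\,G,\qquad G=\frac1{\sqrt{2n}}\sum_i(\gamma^i_1-\gamma^i_2).$$
The requested file is therefore cached with probability at most $\frac12+\epsilon_t$ in odd slots. In even slots, this probability is at most $\frac12-\mathbb P(0<G<\sqrt{n/2}/\eta_t)+\epsilon_t$. Summing over the slots,
$$R_T\ge n\sum_{t\le T,\ t\text{ even}}\mathbb P\Big(0<G<\frac{\sqrt{n/2}}{\beta\sqrt t}\Big)-n\sum_{t\ge1}\epsilon_t=(1+o(1))\,\frac{n^{3/2}\sqrt T}{2\sqrt\pi\,\beta}.$$

Since $2\sqrt\pi<4$, parts (A) and (B) give the two terms in the proposition. Their geometric mean is $n^{5/4}/\sqrt{120}\ge n^{5/4}/11$. $\blacksquare$

### 7.3 Proof of Theorem 2

**(A) The requests.** Label $2mC$ distinct files by triples $(j,c,\sigma)$, with $j\in\mathcal J$, $1\le c\le C$ and $\sigma=\pm1$. In each slot $t$, draw an ordering of the caches, an index $c_t$ and a sign $\sigma_t$, all uniformly and independently. Each user requests $(j,c_t,\sigma_t)$, where $j$ is the earliest of its own caches in the ordering. The worst-case regret is at least the average regret under this distribution.

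Let $W_{tj}$ be the number of users who select cache $j$ in slot $t$. Then $\mathbb EW_{tj}=d/\Delta=n/m$. Two users of $j$ both select it exactly when $j$ comes first in the union of their neighborhoods. That union has size at most $\min(m,2\Delta)$, and its size is $\Delta$ when the two users coincide. Hence
$$\mathbb EW_{tj}^2=\sum_{i,i'\in\partial^-(j)}\frac1{|\partial^+(i)\cup\partial^+(i')|}\ge\max\Big\{\frac{d(d+1)}{2\Delta},\ \frac{d^2}m\Big\}=\frac Vm.\tag{4}$$

**(B) The online policy.** Each labeled file receives $n/(2mC)$ requests per slot in expectation, independently of the current configuration. The network holds at most $mC$ distinct files. So any online policy scores at most $nT/2$ hits in expectation.

**(C) The fixed configuration.** The difference between the request counts of $(j,c,+1)$ and $(j,c,-1)$ is
$$D_{jc}=\sum_{t=1}^T\xi_t,\qquad\xi_t=\sigma_t\,\mathbf 1\{c_t=c\}\,W_{tj}.$$
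Let cache $j$ store the more requested file from each of its $C$ pairs. Only users of $j$ request these files, so all such requests are hits. There are $nT$ requests in total, so this configuration scores $nT/2+\frac12\sum_{j,c}|D_{jc}|$ hits. Together with (B),
$$R_T\ge\frac12\sum_{j,c}\mathbb E|D_{jc}|.\tag{5}$$
For fixed $(j,c)$, the $\xi_t$ are i.i.d., symmetric and bounded by $d$. By (4), their variance $v$ is at least $V/(mC)$, and in particular at least $d^2/(2\Delta C)$. Both parts of the theorem follow on applying the next standard estimate to each of the $mC$ terms of (5). $\blacksquare$

**Lemma 1.** *Let $D$ be a sum of $T$ i.i.d. copies of a symmetric integer-valued variable $\xi$ with $|\xi|\le d$ and variance $v>0$. Then*

1. *$\mathbb E|D|\ge\frac12\sqrt{vT}$ whenever $vT\ge d^2$;*
2. *$\mathbb E|D|\ge\sqrt{2vT/\pi}-O(1/\sqrt T)$, where the constant depends only on the law of $\xi$.*

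*Proof.* If $vT\ge d^2$, then $\mathbb ED^4\le3v^2T^2+d^2vT\le4v^2T^2$. Hölder's inequality gives
$$\mathbb E|D|\ge\frac{(\mathbb ED^2)^{3/2}}{(\mathbb ED^4)^{1/2}}\ge\tfrac12\sqrt{vT}.$$

For the second claim, let $\phi(u)=\mathbb E\cos(u\xi)$. Apply the identity $|w|=\frac2\pi\int_0^\infty(1-\cos uw)\,u^{-2}\,du$ to $D$ and to $\sqrt{vT}\,G$. This gives
$$\sqrt{2vT/\pi}-\mathbb E|D|=\frac2\pi\int_0^\infty\frac{\phi(u)^T-e^{-Tvu^2/2}}{u^2}\,du.$$
We have $\phi(u)=e^{-vu^2/2}+O(u^4)$. Choose $\delta>0$ so that $0\le\phi(u)\le e^{-vu^2/4}$ on $[0,\delta]$. On this interval the integrand is $O(Tu^2e^{-(T-1)vu^2/4})$, and its integral is $O(1/\sqrt T)$.

For $u\ge\delta$, discard the negative Gaussian term. Pick $b\ge1$ with $q=\mathbb P(|\xi|=b)>0$. Then
$$|\phi(u)|\le1-q+q|\cos bu|\le e^{-q\sin^2(bu)/2}.$$
The $T$-th power of the right side has integral $O(1/\sqrt T)$ over each period, of length $\pi/b$. Since $\sum_{\ell\ge0}(\delta+\ell\pi/b)^{-2}$ is finite, the range $u\ge\delta$ also contributes at most $O(1/\sqrt T)$. $\blacksquare$
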